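\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsfonts,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\SU{{\rm SU}}
\newcommand\Sp{{\rm Sp}}
\newcommand\SO{{\rm SO}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\cI{\mathscr{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cH{\mathcal{H}}
\newcommand\cD{\mathcal{D}}
\newcommand\cU{\mathcal{U}}
\newcommand\sL{\mathsf{L}}
\newcommand{\w}{\omega}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Compact nearly quaternionic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact nearly quaternionic manifold of dimension at least $8$, with finite fundamental group, which is not quaternionic K\"ahler. It is shown that either $M$ is covered by Maci\'a's structure on $\SU(3)$, or its twistor space is a contact Fano manifold. The two cases are separated by the curvature of the connection defined by the differential ideal.
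\end{abstract}
\maketitle

\section{Introduction}

Let $\{M,g,\cI\}$ be a connected almost quaternionic Hermitian (AQH) manifold of dimension $4n\ge8$. We regard $\cI$ as a rank 3 bundle of 2-forms, with local orthonormal bases $\w_I,\w_J,\w_K$. These forms generate a differential ideal if
\begin{equation}\label{ideal}
d\w_A=\textstyle\sum_C\beta_A^C\wedge\w_C,\qquad A,C\in\{I,J,K\},
\end{equation}
for a matrix $\beta$ of 1-forms. Following Maci\'a \cite{Macia}, we call the structure \emph{nearly quaternionic} if moreover $\tr\beta=0$. Its intrinsic torsion then lies in the module $ES^3H$, which in dimension 8 plays the role of the nearly K\"ahler class of almost Hermitian geometry. The structure is quaternionic K\"ahler when $\beta$ is anti-symmetric, and we call it \emph{strict} otherwise.

Swann \cite{Swann} proved that an AQH 8-manifold is quaternionic K\"ahler precisely when it satisfies \eqref{ideal} and its fundamental 4-form is closed. Neither condition suffices alone. The second has been studied extensively, see \cite{Salamon01,CMS,Fowdar}. For the first, Maci\'a found a strict nearly quaternionic structure on $\SU(3)$, which was investigated further in \cite{CM}. He observed that $\beta$ is a connection on $\cI$, and that its curvature can have a component in $\Lambda^2_0E\,S^2H$ which is absent from quaternionic K\"ahler geometry. The study of that component was left open.

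One would like to know whether $\SU(3)$ is the first of many such examples, and which compact manifolds belong to this class. We prove the following.

\begin{theorem}\label{intro}
Let $M^{4n}$, $n\ge2$, be a compact strict nearly quaternionic manifold with finite fundamental group. Then one of the following holds.
\begin{enumerate}
\item[(a)] $n=2$, and the universal cover of $M$ is homothetic to Maci\'a's $\SU(3)$.
\item[(b)] The twistor space of $M$ carries a canonical structure of contact Fano manifold.
\end{enumerate}
Whatever the fundamental group, a compact nearly quaternionic manifold on which the curvature of $\beta$ has a non-zero component in $\Lambda^2_0E\,S^2H$ is as in {\rm(a)}.
\end{theorem}

Case (b) extends Salamon's theorem \cite{Salamon82} on twistor spaces of positive quaternionic K\"ahler manifolds. His complex structure is not available here, since the component $ES^3H$ obstructs its integrability. We construct a different one. It comes with no evident K\"ahler metric, and its projectivity has to be proved.

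Contact Fano manifolds of dimension 5 were classified by Druel \cite{Druel}. Hence in case (b) an 8-manifold has the twistor space of one of the three 8-dimensional Wolf spaces. The homogeneity of all contact Fano manifolds has recently been announced in \cite{OAI}; see also \cite{Fu,HLW}. Granting that result, the same conclusion holds in every dimension, and the LeBrun--Salamon statement on twistor spaces extends to the nearly quaternionic class with $\SU(3)$ as the sole exception. Theorem~\ref{intro} itself does not use these announcements. For infinite fundamental groups one further case remains, which we describe but do not exclude.

Section~2 sets up a connection adapted to the intrinsic torsion, and Section~3 decomposes the curvature of $\beta$ into a quadratic form $h$ and a tensor $\Phi$ that exists only in dimension 8. Structures with $\Phi\ne0$ are treated in Section~4. When $\Phi=0$, the sign of $h$ is determined in Section~5 and the twistor space is studied in Section~6. The pieces are assembled in Section~7.

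\section{Intrinsic torsion}

We use the $E$-$H$ formalism of \cite{Salamon82}. The space $E=\C^{2n}$ has a symplectic form $\ip{\,}{}$ and a quaternionic structure $j$, with $\ip{e}{je}=|e|^2$. An adapted coframe is an $E$-valued 1-form $u$, and we put $v=ju$. From now on we use the complex basis
\[
\w_0=\tfrac12\ip uu=\w_J+i\w_K,\qquad \w_1=\tfrac12\ip uv=-i\w_I,\qquad \w_2=\tfrac12\ip vv=\bar\w_0 .
\]
Exterior products of forms are written by juxtaposition.

A tensor $f$ with values in $S^mH$ has components $f_0,\dots,f_m$, which form the polynomial $f(t)=\sum\binom mk f_kt^k$. Examples are $(u,v)$ and $(\w_0,\w_1,\w_2)$. The complexified Lie algebra of $\Sp(1)$ contains the derivations
\[
\sL f_k=(m-k)f_{k+1},\qquad \sL^*f_k=kf_{k-1}.
\]
An identity valid in every frame may be differentiated by $\sL$, so it is enough to specify $f_0$. Any value of $t$ can be moved to $0$ by a change of frame. On $S^2H$ we have the product
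\[
f*f'=f_0f_2'-2f_1f_1'+f_2f_0',
\]
which we also use to multiply $3\times3$ matrices. Thus \eqref{ideal} reads $d\w_i=\beta_{i\bullet}*\w$. We normalize the metric $q$ of $\cI$ by $q_{02}=1$, $q_{11}=-\frac12$.

We identify $\Lambda^2E$ and $S^2E$ with the self-adjoint and skew-adjoint endomorphisms of $E$, so that
\[
(\xi\wedge\eta)e=\ip\xi e\eta-\ip\eta e\xi,\qquad (\xi\odot\eta)e=\tfrac12\big(\ip\xi e\eta+\ip\eta e\xi\big).
\]
The trace-free part of $\phi\in\Lambda^2E$ is $\phi^\circ$. We abbreviate $\xi^u=\ip\xi u$ and $\phi^{uv}=\frac12\ip{\phi u}v$, and define $\xi^v,\phi^{uu},\phi^{vv}$ in the same way.

\begin{lemma}
A nearly quaternionic manifold has a section $\xi$ of $ES^3H$, with $\xi_3=j\xi_0$ and $\xi_2=-j\xi_1$, and an $\Sp(n)\Sp(1)$-connection $\nabla$ whose torsion is
\begin{equation}\label{torsion}
\nabla u=T_0,\quad \nabla v=T_1,\qquad T_k=\xi_k\w_2-2\xi_{k+1}\w_1+\xi_{k+2}\w_0 .
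\end{equation}
The matrix $\beta$ is the sum of the connection matrix of $\nabla$ on $\cI$ and the tensor
\begin{equation}\label{tau}
\tau_{0k}=\xi_k^u,\qquad \tau_{1k}=\tfrac12(\xi_k^v+\xi_{k+1}^u),\qquad \tau_{2k}=\xi_{k+1}^v .
\end{equation}
\end{lemma}

\begin{proof}
The symmetric part of $\beta$ is a tensor in $EH\otimes S^4H=ES^5H\oplus ES^3H$, with top component $\beta_{00}$. Differentiating $\w_0^{n+1}=0$ gives $\beta_{00}\,\w_0^n\w_2=0$. Hence $\beta_{00}=\xi_0^u$ for some $\xi_0$, and the tensor lies in $ES^3H$. It is the symmetric part of \eqref{tau}.

Let $\nabla$ be the metric connection with torsion \eqref{torsion}. The torsion contributes $\tau_{i\bullet}*\w$ to $d\w_i$. Since $\alpha=\beta-\tau$ is anti-symmetric, the covariant derivative of $\w_i$ equals $\alpha_{i\bullet}*\w+\eta\cdot\w_i$ with $\eta\in T^*\otimes\mathfrak{sp}(n)^\perp$. By \eqref{ideal}, the three tensors $\eta\cdot\w_i$ have zero alternation. The intrinsic torsion of an $\Sp(n)$-structure is a linear function of the three forms $d\w_i$ \cite{MCS}, so $\eta=0$.
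\end{proof}

The structure is strict exactly when $\xi\not\equiv0$. The quadratic covariants of $\xi$ that we need are $Q\in\Lambda^2E\,S^4H$, $\cH\in S^2E\,S^2H$, $s=\frac12\tr Q$ and a scalar $\nu$:
\begin{gather*}
Q_0=\xi_0\wedge\xi_1,\qquad Q_1=\tfrac12\xi_0\wedge\xi_2,\qquad Q_2=\tfrac16\xi_0\wedge\xi_3+\tfrac12\xi_1\wedge\xi_2,\\
\cH_0=\xi_1\odot\xi_1-\xi_0\odot\xi_2,\qquad \cH_1=\tfrac12(\xi_1\odot\xi_2-\xi_0\odot\xi_3),\\
\nu=\ip{\xi_0}{\xi_3}-3\ip{\xi_1}{\xi_2}=|\xi_0|^2+3|\xi_1|^2 .
\end{gather*}
The products $\ip{\xi_k}{\xi_l}$, for $kl=01,02,03,12,13,23$, are
\begin{equation}\label{gram}
s_0,\quad 2s_1,\quad 3s_2+\tfrac12\nu,\quad s_2-\tfrac16\nu,\quad 2s_3,\quad s_4 .
\end{equation}

The symbol $\nabla$ also denotes the exterior covariant derivative. For a tensor $f$ we write $\nabla f=\delta f+\partial f$, where $\delta f$ is linear in $v$ and $\partial f$ is linear in $u$. For a real function $\varphi$, define $\varphi'\in E$ by $\delta\varphi=\ip{\varphi'}v$, and let $\square\varphi$ be the trace of the endomorphism $\partial\varphi'$. Up to first-order terms, $\square$ is a positive multiple of the trace of the Hessian.

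\section{The curvature of the ideal}

Let $D$ be the connection $\beta$, so that $Df_i=\nabla f_i-\tau_{i\bullet}*f$ on $\cI^*$. It preserves the volume element of $\cI$. Let $F$ be the curvature of $\nabla$ on $S^2H$. It has $F_{00}=0$, and if we put $F_{01}=-F_0$, $F_{02}=-2F_1$, it acts on $S^mH$ by $f_0\mapsto m(F_0f_1-F_1f_0)$. The curvature of $D$ is
\begin{equation}\label{B}
B=\nabla\tau-\tau*\tau-F .
\end{equation}
It satisfies $B*\w=0$, $\tr B=0$ and the Bianchi identity $\nabla B=\tau*B-B*\tau$.

For a bilinear form $h$ on $\cI$ and a triple $y$, define a matrix $\hat h(y)$ by
\[
\hat h(y)_{i0}=h_{i0}y_1-h_{i1}y_0,\quad \hat h(y)_{i1}=\tfrac12(h_{i0}y_2-h_{i2}y_0),\quad \hat h(y)_{i2}=h_{i1}y_2-h_{i2}y_1 .
\]
This is the cross product with $y$ followed by $h$, so it involves only $h$ and the volume element. If $h$ is symmetric, its $S^4H$ part has components $h_0=h_{00}$, $h_1=h_{01}$, $h_2=\frac13(h_{02}+2h_{11})$, and its mean eigenvalue relative to $q$ is $\kappa=\frac23(h_{02}-h_{11})$.

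\begin{proposition}\label{curv}
We have $B=\hat h(\w)+B^\Phi$, where $h$ is a real symmetric form on $\cI$ and $\Phi\in\Lambda^2_0E\,S^4H$ is zero unless $n=2$. The entries of $B^\Phi$ that we need are
\begin{gather*}
B^\Phi_{00}=\Phi_0^{uv}-\Phi_1^{uu},\quad B^\Phi_{01}=-\tfrac12\Phi_0^{vv}+2\Phi_1^{uv}-\tfrac32\Phi_2^{uu},\quad B^\Phi_{10}=\Phi_0^{vv}-\Phi_1^{uv},\\
B^\Phi_{02}=-\Phi_1^{vv}+3\Phi_2^{uv}-2\Phi_3^{uu},\qquad B^\Phi_{20}=2\Phi_1^{vv}-3\Phi_2^{uv}+\Phi_3^{uu}.
\end{gather*}
Moreover, there is a tensor $N\in S^2E\,S^2H$ such that
\begin{equation}\label{dxi}
\nabla\xi_k=(G_k+kN_{k-1})v+\big((3-k)N_k-G_{k+1}\big)u,
\end{equation}
where $G_k=Q_k+s_k+\frac12\Phi_k+\frac12h_k$.
\end{proposition}

\begin{proof}
Each row of $B$ lies in the kernel of $\Lambda^2T^*\otimes S^2H\to\Lambda^4T^*$. The source is multiplicity free, and its highest weight vectors map to
\[
\ip{Su}v\,\w_0,\quad \phi^{uu}\w_0,\quad \phi^{uu}\w_1-\phi^{uv}\w_0,\quad \phi^{uu}\w_2-2\phi^{uv}\w_1+\phi^{vv}\w_0 ,
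\]
where $S\in S^2E$ and $\phi$ is either $1$ or trace-free. The only ones that vanish are the third for $\phi=1$, and the second for trace-free $\phi$ when $n=2$. The former yields the term $\hat h(\w)$, whose trace is the anti-symmetric part of $h$.

For $n=2$, the latter yields three summands $\Lambda^2_0E\,S^mH$, $m=6,4,2$. They act on $f\in S^2H$ through transvectants of order $4,3,2$ with the quartic $(u+tv)^2f(t)$, the square being taken in $\Lambda^2_0E$. The case $m=4$ gives $B^\Phi$. An element $\Psi$ with $m=2$ has trace $\frac53(\Psi_0^{vv}-2\Psi_1^{uv}+\Psi_2^{uu})$. So $\tr B=0$ eliminates this summand and makes $h$ symmetric. The case $m=6$ is the only one that contributes a term of type $vv$ to $B_{00}$. But \eqref{B} gives
\[
B_{00}=\ip{\nabla\xi_0}u-2s_0\w_1+2s_1\w_0-2Q_0^{uv}+2Q_1^{uu},
\]
which has no such term. The same equation now says that $\ip{\nabla\xi_0}u=2G_0^{uv}-2G_1^{uu}$. This is \eqref{dxi} for $k=0$.
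\end{proof}

We call the structure \emph{standard} if $\Phi\equiv0$, and \emph{exceptional} otherwise. In the standard case the Bianchi identity reads $\widehat{Dh}(\w)=0$. A relation $\sum\gamma_i\w_i=0$ with 1-forms $\gamma_i$ is trivial for $n\ge2$, so
\begin{equation}\label{Dh}
Dh=0\quad\text{on a standard manifold.}
\end{equation}

\begin{proposition}\label{bianchi}
If $n=2$, then
\begin{equation}\label{dPhi}
\nabla\Phi_k=\cD\Phi_k+(\zeta_k\wedge v+\tilde\zeta_k\wedge u)^\circ,\qquad (Dh)_k=-\tfrac32(\zeta_k^v+\tilde\zeta_k^u),
\end{equation}
where $(Dh)_k$ are the components of the $S^4H$ part of $Dh$, and
\begin{align*}
\cD\Phi_0&=(4\xi_1^v-2\xi_2^u)\Phi_0-4\xi_0^v\Phi_1+2\xi_0^u\Phi_2,\\
\cD\Phi_1&=(\tfrac32\xi_2^v-\tfrac12\xi_3^u)\Phi_0+(\xi_1^v-2\xi_2^u)\Phi_1+(\tfrac32\xi_1^u-\tfrac52\xi_0^v)\Phi_2+\xi_0^u\Phi_3,\\
\zeta_0&=2(\Phi_1\xi_0-\Phi_0\xi_1),\qquad \tilde\zeta_0=2(\Phi_1\xi_1-\Phi_2\xi_0),\\
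\zeta_1&=\Phi_2\xi_0-\Phi_0\xi_2,\qquad\quad\ \tilde\zeta_1=\Phi_1\xi_2-\Phi_3\xi_0 .
\end{align*}
In particular, $\Phi$ vanishes nowhere on an exceptional manifold.
\end{proposition}

\begin{proof}
We use the parts of types $uvv$ and $uuv$ in the $00$ entry of the Bianchi identity. In these types it equates
\[
(\nabla\Phi_0)^{uv}-(\nabla\Phi_1)^{uu}+\tfrac12\ip{\Phi_0T_0}v+\ip{\tfrac12\Phi_0T_1-\Phi_1T_0}u+(Dh)_0\w_1-(Dh)_1\w_0
\]
with
\begin{multline*}
(3\xi_0^u\Phi_1-\tfrac52\xi_1^u\Phi_0)^{vv}+(2\xi_0^v\Phi_1-\xi_1^v\Phi_0)^{uv}\\
+(\xi_2^u\Phi_0+4\xi_1^u\Phi_1-6\xi_0^u\Phi_2)^{uv}+(\xi_1^v\Phi_1-\tfrac32\xi_0^v\Phi_2)^{uu}.
\end{multline*}
For trace-free $\phi$, contracting $\phi^{vv}\w_2=0$ with $\eta\in E$ and polarizing gives
\[
\eta^u\phi^{vv}+2\eta^v\phi^{uv}=-(\phi\eta)^u\w_2-2(\phi\eta)^v\w_1 ,
\]
and similarly with $u,v$ interchanged. Put $S_k=\nabla\Phi_k-\cD\Phi_k$, $\chi=\Phi_0\xi_1-\Phi_1\xi_0$ and $y_k=\Phi_k\xi_{2-k}$. In the two types considered, the identity becomes
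\begin{multline}\label{lin}
S_0^{uv}-S_1^{uu}+(Dh)_0\w_1-(Dh)_1\w_0=2\chi^u\w_2+6\chi^v\w_1\\
-(2y_0+2y_1-4y_2)^v\w_0-(2y_0+6y_1-8y_2)^u\w_1 .
\end{multline}

Restrict this to $\Pi\otimes H$, where $\Pi\subset E$ is a Lagrangian plane. There the $\w_i$ vanish. The part of type $uvv$ shows that the $v$-part of $S_0$ restricts to zero, in every frame. Since $4S_1=\sL S_0$, the part of type $uuv$ then shows the same for the $u$-part. This holds for every $\Pi$, so $S$ takes values in the summand $E$ of $E\otimes\Lambda^2_0E$. That is, $S_k=(\zeta_k\wedge v+\tilde\zeta_k\wedge u)^\circ$ for some vectors $\zeta_k,\tilde\zeta_k$. Write also $(Dh)_k=\eta_k^v+\tilde\eta_k^u$. Direct expansion gives
\[
\big((\zeta\wedge v)^\circ\big)^{uv}=-\zeta^u\w_2-\tfrac32\zeta^v\w_1,\qquad \big((\zeta\wedge v)^\circ\big)^{uu}=-\tfrac12\zeta^v\w_0-2\zeta^u\w_1 ,
\]
and the same with $u,v$ interchanged. Therefore \eqref{lin} amounts to $\zeta_0=-2\chi$, $\eta_0=3\chi$ and
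\[
\tilde\zeta_0-\tfrac12\zeta_1+\eta_1=2y_0+2y_1-4y_2,\qquad \tfrac32\tilde\zeta_0-2\zeta_1-\tilde\eta_0=2y_0+6y_1-8y_2 .
\]
Here $4\zeta_1=\sL\zeta_0+\tilde\zeta_0$, $4\eta_1=\sL\eta_0+\tilde\eta_0$ and $\sL\chi=2y_0+y_1-3y_2$. The unique solution is $\tilde\zeta_0=2(y_1-y_2)$, $\tilde\eta_0=-\frac32\tilde\zeta_0$.

The last assertion holds because \eqref{dPhi} is a homogeneous linear equation for $\Phi$ along any path.
\end{proof}

\section{Exceptional 8-manifolds}

Throughout this section $M$ is exceptional. The \emph{rank} of $\xi$ is the dimension of the span of the $\xi_k$, which is $0$, $2$ or $4$. Let $M_4$ be the open set where it is 4, and let $M_2$ be the interior of the complement of $M_4$.

\begin{lemma}\label{prop}
On $M_4$ we have $\Phi=\lambda Q^\circ$ for a nowhere zero function $\lambda$. Where $\xi$ has rank $2$, we have $\Phi_k=s_k\Gamma$ for an invertible $\Gamma\in\Lambda^2_0E$.
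\end{lemma}

\begin{proof}
Let $e,e'\in E$ span a Lagrangian plane, and put $\phi_k=\ip{\Phi_ke}{e'}$, $\psi_k=\ip{Q_ke}{e'}$. We evaluate the 2-form $\ip{(\nabla\nabla\Phi_0)e}{e'}$ on the two tangent vectors with $u=0$ and $v=e,e'$. The forms $u,\w_i,T_k$ vanish on these vectors, and the terms $\zeta_k\wedge v$ contribute nothing. By \eqref{dxi}, $\nabla(\xi_k^v)$ takes the value $2\psi_k+\phi_k$. Differentiating \eqref{dPhi} therefore gives
\[
4\big[\phi_0(2\psi_1+\phi_1)-\phi_1(2\psi_0+\phi_0)-4\phi_1\psi_0+3\phi_0\psi_1+\phi_1\psi_0\big]=20(\phi_0\psi_1-\phi_1\psi_0).
\]

On the other hand, $\nabla\nabla\Phi_0=[R,\Phi_0]+4(F_0\Phi_1-F_1\Phi_0)$, where $R$ is the $\mathfrak{sp}(2)$ part of the curvature. By \eqref{B}, $F_k$ takes the value $-\frac12\phi_k$ for $k=0,1$, so the second term contributes zero.

The first Bianchi identity determines $R$ up to a hyperk\"ahler curvature tensor, which has no part of type $vv$. Thus that part of $R$ is an equivariant linear function of $N,\Phi,h$ and of
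\[
\xi^2\in S^2E\,(S^6H\oplus S^2H)\oplus\Lambda^2E\,(S^4H\oplus\C).
\]
It belongs to an $\Sp(1)$-module of type $S^2H$, so it depends only on summands $S^2E\,S^2H$. Now $\ip{[R(e,e'),\Phi_0]e}{e'}$ is a quadratic function of the null vector $\ell=e\wedge e'\in\Lambda^2_0E\cong\C^5$. Such functions form an irreducible module of dimension 14, which does not occur in $S^2E\otimes\Lambda_0^2E$, whose summands have dimensions $35,10,5$. So this term vanishes as well.

It follows that the quartics $\phi(t)$ and $\psi(t)$ have zero Wronskian. Regard $\Phi$ and $Q^\circ$ as linear maps $\C^5\to S^4H$. Then $\Phi(\ell)\wedge Q^\circ(\ell)$ vanishes on the null cone, and equals $(\ell\cdot\ell)\,c$ for some $c\in\Lambda^2(S^4H)$. If $c\neq0$, both maps take values in one plane, and $\ell\cdot\ell$ is a $2\times2$ determinant of linear forms. This is impossible for a quadratic form of rank 5. So $\Phi(\ell)$ and $Q^\circ(\ell)$ are dependent for every $\ell$.

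If $\xi$ has rank 4, then $Q^\circ$ has rank at least 4, so $\Phi$ is a multiple of $Q^\circ$. If $\xi$ has rank 2, then $Q^\circ$ has rank one, with image spanned by $s\ne0$. Hence $\Phi_k=s_k\Gamma$. Being real and non-zero, $\Gamma$ is invertible.
\end{proof}

\begin{lemma}\label{four}
On each component of $M_4$, the function $a=1+\frac12\lambda$ is constant and
\begin{equation}\label{GN}
G=aQ+s,\qquad N=(a+4)\cH .
\end{equation}
Either $a=-3$, $s=0$ and $\nu$ is constant, or else $a=-\frac72$ and $\square\nu\ge\frac1{12}\nu^2$.
\end{lemma}

\begin{proof}
We have $G=aQ+r$, where $r=(1-\frac14\lambda)s+\frac12h$ is scalar. Put $\tilde N=N-(a+4)\cH$. From \eqref{dxi},
\begin{equation}\label{dQ}
\delta Q_0=4(\xi_1^vQ_0-\xi_0^vQ_1)-(r_0\xi_1-r_1\xi_0)\wedge v+\xi_0\wedge\tilde N_0v .
\end{equation}
Also $\zeta_0=-\lambda(s_0\xi_1-s_1\xi_0)$. Write $\delta\lambda=\lambda\eta^v$ and $\eta'=(r_0-s_0)\xi_1-(r_1-s_1)\xi_0$. Comparison with \eqref{dPhi} shows that, for every $v\in E$, the bivector
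\[
\xi_0\wedge(\tilde N_0v+\eta^v\xi_1)-\eta'\wedge v
\]
is a multiple of the symplectic one. After exterior multiplication by $\xi_0$, the trivectors $\xi_0\wedge\eta'\wedge v$ all lie on one line. Thus $\xi_0\wedge\eta'=0$, which means $r_0=s_0$ in every frame. So $r=s$ and $\eta'=0$.

The remaining bivector is decomposable, hence zero, and $\tilde N_0v+\eta^v\xi_1\in\C\xi_0$ for all $v$. As $\tilde N_0$ is skew-adjoint, $\eta$ lies in the span of $\xi_0,\xi_1$. As the frame varies, $\eta$ defines a linear polynomial $\eta(t)$ lying in the span of $\xi(t)$ and its derivative. These spans form the bundle $\mathcal O(-2)^{\oplus2}$ over $\PP^1$, so $\eta=0$. Then the quadratic $\tilde N(t)$ is everywhere a multiple of the nowhere zero sextic $\xi(t)\odot\xi(t)$, so it vanishes. This proves \eqref{GN} and $d\lambda=0$.

Put $\Upsilon=\frac13\xi_0\wedge\xi_3-\xi_1\wedge\xi_2$. Equations \eqref{dxi} and \eqref{GN} give
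\begin{equation}\label{pQ}
\partial Q_0=-(2a+6)\xi_0^u\Upsilon-4\xi_2^uQ_0+4\xi_1^uQ_1+(s_1\xi_1-s_2\xi_0)\wedge u .
\end{equation}
On a Lagrangian plane, the last term vanishes and $\xi_0^u\,\xi_1\wedge\xi_2=2\xi_1^uQ_1-\xi_2^uQ_0$. There \eqref{dPhi} requires $\partial Q_0=2\xi_0^uQ_2-2\xi_2^uQ_0$, and the difference of the two expressions is $-(2a+7)\xi_0^u\Upsilon$. So either $a=-\frac72$, or $\Upsilon$ is a multiple of the identity. In the latter case $\ip{\xi_0}{\xi_1}=0$ in every frame, that is, $s=0$.

Taking the trace of \eqref{pQ}, we find $\partial s_k=\ip{S_k}u$ with
\[
S_0=-4s_0\xi_2+5s_1\xi_1-s_2\xi_0-\tfrac13(2a+6)\nu\xi_0 .
\]
Hence $s\equiv0$ forces $a=-3$. Next, put $(f,\xi)=f_0\xi_3-3f_1\xi_2+3f_2\xi_1-f_3\xi_0$. Equation \eqref{dxi} gives
\[
\nu'=-(G,\xi)-3(N_0\xi_2-2N_1\xi_1+N_2\xi_0)=-(4a+13)(s,\xi),
\]
because $(Q,\xi)=\cH_0\xi_2-2\cH_1\xi_1+\cH_2\xi_0=(s,\xi)$. In particular, $\nu$ is constant when $s=0$.

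Finally let $a=-\frac72$, so that $\nu'=(s,\xi)$ and $\tr\partial\xi_k=3s_{k+1}$. Applying $\sL$ to $S_0$ yields
\begin{align*}
S_1&=-s_0\xi_3-\tfrac32s_1\xi_2+(3s_2+\tfrac14\nu)\xi_1-\tfrac12s_3\xi_0,\\
S_2&=-\tfrac{11}6s_1\xi_3+(\tfrac12s_2+\tfrac16\nu)\xi_2+\tfrac32s_3\xi_1-\tfrac16s_4\xi_0,\\
S_3&=(\tfrac1{12}\nu-\tfrac52s_2)\xi_3+2s_3\xi_2+\tfrac12s_4\xi_1 .
\end{align*}
With $\mathcal J=s_0s_4-4s_1s_3+3s_2^2$, we obtain from \eqref{gram}
\[
\square\nu=3\mathcal J+\ip{S_0}{\xi_3}-3\ip{S_1}{\xi_2}+3\ip{S_2}{\xi_1}-\ip{S_3}{\xi_0}=\tfrac5{12}\nu^2-4\mathcal J .
\]
The Pfaffian of \eqref{gram} is $\mathcal J-\frac1{12}\nu^2$. It does not vanish on the connected set of real tensors of rank 4, and it is negative when $s=0$. The inequality follows.
\end{proof}

\begin{lemma}\label{two}
On $M_2$ there are frames, smooth and unique up to $\Sp(2)$ and the normalizer of a circle in $\Sp(1)$, in which $\xi_0=\xi_3=0$ and $\Phi_k=0$ for $k\ne2$. Moreover, if $M$ is compact then $M_2\ne M$.
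\end{lemma}

\begin{proof}
If $\xi$ vanished on an open set, so would $\Phi$, by \eqref{dxi}. Thus $\xi$ has rank 2 on a dense subset of $M_2$. At a point of this subset choose a frame with $s_0=0$. By Lemma~\ref{prop}, $\nabla\Phi_0$ is a multiple of $\Gamma$ there. The map $v\mapsto(\zeta\wedge v)^\circ$ has rank 3 for $\zeta\ne0$, so \eqref{dPhi} gives $\zeta_0=\tilde\zeta_0=0$. This says that $s_1\xi_0=0$ and $s_1\xi_1=s_2\xi_0$.

If $\xi_0\ne0$, then $s_0=s_1=s_2=0$, and by reality $s=0$, which is false. So $\xi_0=\xi_3=0$, and $s_2$ is the only non-zero component of $s$. The first assertion follows by continuity, since the frames are determined by the nowhere zero tensor $\Phi$.

The derivative along these frames has the form $\nabla+\gamma\sL+\gamma'\sL^*$ for 1-forms $\gamma,\gamma'$. By \eqref{dPhi}, $\nabla\Phi_1=\frac32\xi_1^u\Phi_2$, so differentiating $\Phi_1=0$ gives $\gamma=-\frac12\xi_1^u$. Differentiating $\xi_0=0$ gives
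\[
G_0=0,\qquad 3N_0-G_1=\tfrac32\,\xi_1\odot\xi_1 .
\]
Hence $G_1=0$ and $h_0=h_1=0$. Then
\[
(Dh)_{01}=\tfrac12\xi_1^u(2h_{11}+h_{02})+2\xi_1^uh_{11}-\tfrac12\xi_1^uh_{02}=3h_{11}\xi_1^u .
\]
This vanishes by \eqref{dPhi}, so $h_{11}=0$ and $h_{02}=3h_2$. Put $\vartheta=\xi_1^v+\xi_2^u$. The case $k=2$ of \eqref{dPhi}, obtained by applying $\sL$, now reads
\begin{gather*}
\nabla\Phi_2=-\vartheta\,\Phi_2+(\Phi_2\xi_1\wedge v+\Phi_2\xi_2\wedge u)^\circ,\\
dh_2=h_2\vartheta-\tfrac32\big((\Phi_2\xi_1)^v+(\Phi_2\xi_2)^u\big).
\end{gather*}
Let $\pm\rho$ be the eigenvalues of $\Phi_2$, with $\rho>0$. Differentiating $\tr\Phi_2^2=4\rho^2$ gives $d\rho=-\frac12\rho\vartheta$. The real functions $\varphi_\pm=\rho^2(h_2\pm\rho)$ therefore satisfy
\[
\varphi_\pm'=-\tfrac32\rho^2(\Phi_2\pm\rho)\xi_1 .
\]
Their gradients are orthogonal, and vanish simultaneously only where $\xi=0$. At such a point $\partial\xi_1=2N_1-\frac12(\Phi_2+h_2)$, and so
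\[
\square\varphi_\pm=\pm3\rho\,\varphi_\pm .
\]

Suppose that $M=M_2$ is compact. The set where $\varphi_+$ is maximal is invariant under the gradient flow of $\varphi_-$. Maximizing $\varphi_-$ on this set, we find a point of it where $\xi=0$. Hence $\max\varphi_+\le0$. Interchanging the two functions, we get $\max\varphi_-\ge0$. This contradicts $\varphi_+>\varphi_-$.
\end{proof}

\begin{theorem}\label{unique}
Any two compact exceptional manifolds have homothetic universal covers.
\end{theorem}

\begin{proof}
Let $M$ be compact. By Lemma~\ref{two}, $M_4$ is not empty. Suppose first that $a=-\frac72$ on every component of $M_4$. On the closure of $M_4$, equations \eqref{dxi} and \eqref{GN} express $\nabla\xi$ as a fixed quadratic function of $\xi$. This is an ordinary differential equation along paths.

Let $\mathcal C$ be the closed cone of tensors with $\xi_0=\xi_3=0$ in some frame. It is smooth away from 0, and its tangent space is given in such a frame by $\dot\xi_0\in\C\xi_1$. At a point of $\mathcal C$ the equation gives $\nabla\xi_0=\frac32\xi_1^u\xi_1$, so it preserves $\mathcal C$. If $M_2$ were non-empty, we could follow a path from $M_4$ until it first meets the closure of $M_2$. The equation holds along this path, and $\xi\in\mathcal C$ at its end by Lemma~\ref{two}. Then $\xi\in\mathcal C$ at its start, which is absurd. So $M_4$ is dense, and $\square\nu\ge\frac1{12}\nu^2$ holds on all of $M$. This is impossible at a maximum of $\nu$.

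Hence some component has $a=-3$, $s=0$ and $\nu$ constant. By \eqref{gram} this component is closed, so it is $M$. Since $r=s=0$, we have $h=\kappa q$. Now $(Dh)_0=-2\kappa\xi_0^u$ and $\tilde\zeta_0=-\frac13\lambda\nu\xi_0$ with $\lambda=-8$, so \eqref{dPhi} gives $\kappa=2\nu$.

Rescale the metric so that $\nu=1$. The tensors $\xi$ with $s=0$ and $\nu=1$ form a single orbit of $\Sp(2)$. The frames in which $\xi$ equals a fixed one of them form a principal $\SO(3)$-bundle. It has a coframe consisting of $u$, $v$ and the $\mathfrak{sp}(1)$ part of $\nabla$. As $\xi$ has rank 4, \eqref{dxi} and \eqref{GN} express the $\mathfrak{sp}(2)$ part of $\nabla$ in this coframe, with coefficients that are universal constants. By \eqref{torsion}, \eqref{B} and Proposition~\ref{curv}, the structure functions of the coframe are then universal constants too.

The bundle is compact. Its universal cover is therefore the simply connected Lie group with these structure constants, and the universal cover of $M$ is the quotient of this group by the connected vertical subgroup. Neither depends on $M$.
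\end{proof}

\section{Standard structures}

If $M$ is standard, then $h$ is parallel by \eqref{Dh}. Its signature and its determinant relative to $q$ are constant. Its kernel is a parallel subbundle of $\cI$, which is flat because $B=\hat h(\w)$.

\begin{proposition}\label{sign}
Let $M$ be compact, standard and strict. Then either $h$ is positive definite, or $h$ has rank at most one and the holonomy group of $\ker h$ is unbounded.
\end{proposition}

\begin{proof}
On the complement of the zero section in $\cI$, consider the function $\varphi(x)=\log|x|$, where $|x|^2=q(x,x)$. Use frames in which $x$ is a positive multiple of $i\w_1$, and differentiate in $D$-horizontal directions. Along these frames the derivative is $\nabla-\tau_{10}\sL-\tau_{12}\sL^*$, and $d\varphi=2\tau_{11}$. Thus $\varphi'=\xi_1$, and the $u$-part of the derivative of $\xi_1$ is
\[
(2N_1-G_2)u-\xi_1^u\xi_2-\tfrac12\xi_3^u\xi_0 .
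\]
We have $\tr G_2=(2n+2)s_2+nh_2$ and $s_2=\frac16|\xi_0|^2-\frac12|\xi_1|^2$. Taking the trace gives
\begin{equation}\label{box}
\square\varphi=-nh_2-\tfrac16(2n-1)|\xi_0|^2+(n+2)|\xi_1|^2,
\end{equation}
where $2h_2=\kappa-h(x,x)/|x|^2$.

Suppose that $h$ has a negative eigenvalue. Minimize $\varphi$ on the hypersurface $h(x,x)=-1$, to which the horizontal directions are tangent. At the minimum, $x$ is an eigenvector for the least eigenvalue $m<0$ that $h$ takes on $M$. There $h_2\ge0$, $\xi_1=0$ and $\square\varphi\ge0$. So \eqref{box} forces $h_2=0$, and $h=mq$ at this point. Then $h$ is negative definite everywhere, with eigenvalues at least $m$ and determinant $m^3$. Hence $h=mq$ on $M$, so that $Dq=0$ and $\xi=0$. This is excluded.

Thus $h\ge0$. Suppose that $\ker h$ is non-zero and has bounded holonomy. It then has a parallel metric, and we minimize $\varphi$ on its unit sphere bundle. Extend a minimizing vector to a local parallel section. Along it $2h_2=\kappa\ge0$, so $\square\varphi\le(n+2)|\varphi'|^2$. By the strong maximum principle $\varphi$ is constant near the minimum, and then \eqref{box} gives $\xi=0$ there. The set of points of $M$ over which the minimum is attained is therefore open and closed, and again $\xi\equiv0$.

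Finally, if $h$ has rank 2, then $D$ preserves both the volume element of $\cI$ and a metric on $\cI/\ker h$. The holonomy of $\ker h$ lies in $\{\pm1\}$, so this case does not occur.
\end{proof}

\section{The twistor space}

In this section $M$ is compact and standard, with $h$ positive definite. Let $\cU$ be the bundle of non-zero $q$-null vectors in $\cI\otimes\C$. The twistor space is the 2-sphere bundle $Z=\cU/\C^*$. Let $\cL$ be the line bundle on $Z$ such that $\cU$ is the complement of the zero section in $\cL^{-1}$.

Let $P$ be the bundle of oriented $h$-orthonormal frames of $\cI$. Over $P$ we identify $\cI$ with $\R^3$. The map $\hat h\colon\cI^*\to\mathfrak{so}(h)$ is an isomorphism, so the connection form of $D$ is $\hat h(A)$ for a unique $\cI^*$-valued 1-form $A$ on $P$. The equation $B=\hat h(\w)$ becomes
\[
dA=\w+\tfrac12\hat h(A)*A .
\]
Thus $\ker A$ is an $\SO(3)$-invariant quaternionic contact structure. Invariant structures of this kind were studied in dimension 7 by Duchemin \cite{Duchemin}. The construction below was suggested by Biquard's twistor space of a quaternionic contact manifold \cite{Biquard}, but we verify it directly.

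Put $f=(1,i,0)/\sqrt2$. At each point of $P$ there is a unique $z\in\C$ with $|z|<1$ such that $f+z\bar f$ is $q$-null. This embeds $P$ in $\cU$ as the unit circle bundle of a Hermitian metric on $\cL^{-1}$, and identifies $\cU$ with $P\times\R_+$.

Write a point of $\cU$ as $\varrho\,\w_0$ with $\varrho>0$. This determines a moving basis $\w_0,\w_1,\w_2$ of $\C^3$, in which $\beta=\gamma+\hat h(A)$, where $\gamma$ is the Maurer--Cartan matrix of the basis. The span of $\w_0,\w_2$ is constant, so $\gamma_{01}=\gamma_{21}=0$. Also $\gamma_{00}=\xi_0^u-h_{00}A_1+h_{01}A_0$, because $\beta_{00}=\xi_0^u$. The forms $u$, $v$, $A_0$ and $A_2=\bar A_0$ give a coframe on $Z$.

\begin{proposition}\label{contact}
The form $\theta=\varrho A_0$ makes $Z$ a complex contact manifold with contact line bundle $\cL$. The function $\mu=\varrho^2h_{00}$ is a holomorphic section of $\cL^2$, which is identically zero only if $\xi\equiv0$.
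\end{proposition}

\begin{proof}
In the moving basis,
\begin{equation}\label{dA}
dA_i=\w_i+\big(\gamma+\tfrac12\hat h(A)\big)_{i\bullet}*A,\qquad dh_{00}=2\gamma_{0\bullet}*h_{\bullet0}.
\end{equation}
Put $\tilde u=u-\xi_0A_2$ and $\psi=d\varrho/\varrho+\gamma_{02}-h_{02}A_1$. Expanding \eqref{dA}, we find $dA_0=\w_0+\xi_0^uA_2+(\gamma_{02}-h_{02}A_1)A_0$, and then
\begin{equation}\label{dtheta}
d\theta=\tfrac12\varrho\ip{\tilde u}{\tilde u}+\psi\,\theta,\qquad d\mu=2\mu\psi+2\varrho^2h_{02}\big(\ip{\xi_0}{\tilde u}+h_{01}A_0\big).
\end{equation}
The form $\theta$ is semibasic over $Z$ and has weight one under $\C^*$. So $\psi$ restricts to the Maurer--Cartan form on the fibres of $\cU\to Z$. Hence $\tilde u,\theta,\psi$ and their conjugates are a coframe on $\cU$.

Declare $\tilde u,\theta,\psi$ to be of type $(1,0)$. The $(0,1)$-vectors are then the kernel of the closed form $d\theta$, so the almost complex structure is integrable and $d\theta$ is a holomorphic symplectic form. The $\C^*$-action is holomorphic, and $\theta$ is the contraction of $d\theta$ with its generator. This gives the contact structure. By \eqref{dtheta}, $d\mu$ is of type $(1,0)$. If $\mu\equiv0$, then $h$ is a multiple of $q$. The multiple is constant since $\det h$ is, so $Dq=0$.
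\end{proof}

\begin{lemma}\label{pos}
\begin{enumerate}
\item[(i)] $\cL$ has a Hermitian metric whose curvature is positive on the contact distribution.
\item[(ii)] $c_1(\cL)^{2n+1}>0$.
\item[(iii)] $\cL$ has positive degree on every rational curve, and on every curve contained in the set $\{\xi_0=0\}\subset Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $P$ we have $\varrho\,\w_0=f+z\bar f$. The coefficient of $f$ in the derivative of this equation gives $d\varrho/\varrho+\gamma_{02}+\bar z\gamma_{00}=0$. Since $\varrho^2h_{00}=2z$ and $\varrho^2h_{02}=1+|z|^2$, it follows that on $P$
\[
\psi+\bar z\big(\ip{\xi_0}{\tilde u}+h_{01}A_0\big)=-cA_1,\qquad c=(1-|z|^2)/\varrho^2>0 .
\]
The left side extends to a connection form of type $(1,0)$ on $\cU$, and the right side is imaginary. So this is the Chern connection of the metric defined by $P$, and $i\,d(cA_1)$ is the curvature of $\cL$. By \eqref{dA}, its restriction to $\ker\theta$ is $c\,\w_I$. There $\tilde u=u$, and (i) follows.

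The vector $(0,0,1)$ is a multiple of $\w_1+p\,\w_0-\bar p\,\w_2$ for some function $p$. The form $c(A_1+pA_0-\bar pA_2)$ differs from $cA_1$ by a form on $Z$, and it is a constant multiple of the third component of $A$. So $2\pi c_1(\cL)$ is also represented by
\[
\varpi=ic\,(\w_1+p\,\w_0-\bar p\,\w_2)+ik\,A_0A_2 ,
\]
where the real function $k$ is nowhere zero. (This is the symplectic form of a fat connection \cite{Weinstein}.) Orient a fibre of $Z\to M$ by $iA_0A_2$. Then $\theta$ identifies its tangent bundle with $\cL$, as oriented real bundles. So $\cL$ has degree 2 on the fibre, and $k>0$.

The first term of $\varpi$ is a non-zero real element of $\cI$. Therefore $\varpi^{2n+1}$ is a positive multiple of $\w_I^{2n}\,iA_0A_2$, which gives the complex orientation. This proves (ii).

Where $\xi_0=0$ we have $\tilde u=u$, so the $(1,1)$-part of $\varpi$ is the positive form $c\,\w_I+ikA_0A_2$. This proves the second assertion of (iii). For a non-constant map $\iota\colon\PP^1\to Z$, the form $\iota^*\theta$ is a section of $\mathcal O(-2)\otimes\iota^*\cL$. If it is non-zero, the degree is at least 2. If it is zero, the degree is positive by (i).
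\end{proof}

Demailly's criterion \cite{Demailly} concerns a Hermitian line bundle on a compact complex manifold. It states that the bundle is big, and the manifold Moishezon, if the top power of the curvature has positive integral over the set where the curvature has at most one negative eigenvalue. By (i), that set is all of $Z$. By (ii), $\cL$ is big and $Z$ is Moishezon.

To go further we use the Hamiltonian vector field of $\mu$. The next argument adapts the idea of Bogomolov and McQuillan \cite{BM} that a foliation which is positive along a curve has rational leaves.

\begin{lemma}\label{nef}
$\cL$ has non-negative degree on every curve in $Z$.
\end{lemma}

\begin{proof}
The Hamiltonian field $\tilde X$ of $\mu$ on $\cU$ has weight one. It extends holomorphically to $\cL^{-1}$, vanishing on the zero section, and it projects to a bundle map $X\colon\cL^{-1}\to TZ$. By \eqref{dtheta}, $X$ vanishes exactly where $\mu=0$ and $\xi_0=0$.

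Suppose that $\iota\colon C\to Z$ is a map from a smooth compact curve with $\deg\iota^*\cL<0$. Complete the total space of $\iota^*\cL^{-1}$ to a ruled surface $S$. Its zero section $C_0$ and its section at infinity $C_\infty$ satisfy $C_0^2>0>C_\infty^2$. The time-one flow of $\tilde X$ is defined near the zero section of $\cL^{-1}$. It gives a holomorphic map $\Psi\colon W\to\cL^{-1}$ on a disc bundle $W$ around $C_0$, and $\Psi$ pulls the zero section back to $C_0$ with multiplicity one. Let $\sigma\colon W\to Z$ be the projection of $\Psi$, and let $\mathcal E$ be the Euler field of $S$. By homogeneity,
\begin{equation}\label{flow}
d\sigma(\mathcal E)=X(\Psi).
\end{equation}

Contracting $C_\infty$ in $S\setminus C_0$ gives a normal affine surface, in which $W\setminus C_0$ is the connected complement of a compact set. By the Hartogs theorem for normal Stein spaces \cite{MP}, every meromorphic function on $W$ extends to $S$. The analytic Zariski closure of $\Psi(W)$ in the projective completion of $\cL^{-1}$ is Moishezon. Hence $\Psi$ extends meromorphically to $S$. After blowing up points outside $W$, we obtain a surface $\tilde S$, a holomorphic map $\sigma\colon\tilde S\to Z$, and a meromorphic section $\Psi$ of $\sigma^*\cL^{-1}$. Its divisor is $C_0+\Delta_+-\Delta_-$, where $\Delta_\pm$ are effective, have no common component, and are disjoint from $W$.

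Suppose that $\Delta_-\ne0$. The Hodge index theorem gives $\Delta_-^2<0$, so
\[
\sigma^*\cL\cdot\Delta_-=\Delta_-^2-\Delta_+\cdot\Delta_-<0 .
\]
Thus $\sigma^*\cL$ has negative degree on some component $C'$ of $\Delta_-$. By Lemma~\ref{pos}(iii), $C'$ is not rational. The only curve in $S$ disjoint from $C_0$ is $C_\infty$, so $C'$ is its strict transform. At a general point of $C'$, the left side of \eqref{flow} is holomorphic while $\Psi$ has a pole. So $X$ vanishes on $\sigma(C')$, which contradicts Lemma~\ref{pos}(iii).

Hence $\Delta_-=0$. But then $\sigma^*\cL$ has negative degree on a general fibre of $\tilde S\to C$. This fibre is rational, and we have a final contradiction.
\end{proof}

\begin{theorem}\label{fano}
$Z$ is a Fano manifold.
\end{theorem}

\begin{proof}
Villalobos-Paz \cite[Corollary 1.3]{VP} has shown that a non-projective Moishezon manifold contains a rational curve $C$ such that $-[C]$ lies in the closed cone of curves. By Lemma~\ref{nef}, such a curve would have $\cL\cdot C\le0$, contrary to Lemma~\ref{pos}. So $Z$ is projective.

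Its anticanonical bundle $\cL^{n+1}$ is nef and big. By Kodaira's lemma, there is an effective $\mathbb Q$-divisor $\Delta$ such that $(Z,\Delta)$ is klt and $-(K_Z+\Delta)$ is ample. By the cone theorem \cite[Theorem 3.7]{KM}, the closed cone of curves is spanned by finitely many rational curves. The bundle $\cL$ is positive on each of them, so it is ample by Kleiman's criterion.
\end{proof}

\section{The main result}

We can now state a more precise form of Theorem~\ref{intro}.

\begin{theorem}\label{main}
Let $M^{4n}$, $n\ge2$, be a compact strict nearly quaternionic manifold. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] $M$ is exceptional, $n=2$, and the universal cover of $M$ is homothetic to Maci\'a's $\SU(3)$.
\item[(b)] $M$ is standard and $h$ is positive definite. The twistor space is a contact Fano manifold, with a non-zero holomorphic section $\mu$ of the square of the contact line bundle. Moreover, $M$ is simply connected and $b_4(M)>0$.
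\item[(c)] $M$ is standard, and $\ker h\subset\cI$ is a flat subbundle of rank $2$ or $3$ with unbounded holonomy. In particular, $\pi_1(M)$ is infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
If $M$ is standard, then Propositions~\ref{sign} and~\ref{contact} and Theorem~\ref{fano} give (b) or (c), apart from the topological statements in (b). Fano manifolds are simply connected, and $Z\to M$ has fibre $S^2$, so $M$ is simply connected. Since $\cL$ is the vertical tangent bundle, $c_1(\cL)^2$ is the pull-back of $p_1(\cI)$. It is non-zero by Lemma~\ref{pos}, so $b_4(M)>0$.

The group $\SU(3)$ is simply connected and has $b_4=0$. The strict nearly quaternionic structure of \cite{Macia} therefore cannot be standard, and so it is exceptional. By Theorem~\ref{unique}, every compact exceptional manifold is as in (a).
\end{proof}

A contact Fano 5-fold is $\C\PP^5$, the projectivized cotangent bundle of $\C\PP^3$, or the adjoint variety of $G_2$ \cite{Druel}. The Poincar\'e polynomial of $Z$ is $1+t^2$ times that of $M$. We obtain the

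\begin{corollary}
A compact strict nearly quaternionic $8$-manifold with finite fundamental group is either a finite quotient of Maci\'a's $\SU(3)$, up to scale, or it has the twistor space and the Betti numbers of one of
\[
\mathbb H\PP^2,\qquad \mathrm{Gr}_2(\C^4),\qquad G_2/\SO(4).
\]
In particular, if its Euler characteristic vanishes, it is covered by $\SU(3)$.
\end{corollary}

\smallbreak\noindent{\it Remarks. 1.} The preprint \cite{OAI} asserts that every contact Fano manifold is the adjoint variety of a simple Lie algebra. Given this, in case (b) the manifold $Z$ is the twistor space of a Wolf space for every $n$, and $M$ has the Betti numbers of that Wolf space.

{\it2.} For $n\ge3$, Theorem~\ref{main} covers the ideal condition \eqref{ideal} without the assumption on the trace. Indeed, the first step of the proof of Proposition~\ref{curv} shows that the exact form $\tr B=d(\tr\beta)$ is a section of $\cI$. Its top power is a non-negative multiple of the volume form, so on a compact manifold it vanishes by Stokes' theorem. If $b_1(M)=0$, a conformal change then makes $\tr\beta$ zero.

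{\it3.} We have not shown that case (c) is empty, and we know no example of it. In case (b) we have identified the twistor space, but have not proved that $M$ is diffeomorphic to a Wolf space, nor determined which sections $\mu$ occur. The fibres of $Z\to M$ are not holomorphic over points where $\xi\neq0$, so these questions are not settled by the usual inverse twistor construction.

\end{document}
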